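\documentclass[british,a4paper]{amsart}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\begin{document}

\title[Degrees of irreducible fundamental varieties]{On the Degree of the
irreducible fundamental Variety of a first order Congruence of Lines in $\p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
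We consider the integral subvarieties of codimension two in $\p^n$, $n\ge4$,
with exactly one proper $(n-1)$-secant line through a general point. Nothing is
assumed about their singularities or their other secant lines. Every integer from
$2n-4$ to $n(n-2)$ is the degree of such a variety, so De Poi's upper bound is
sharp in all dimensions. No other degree occurs if $n\le 8$ or if $n-1$ is prime,
and in general the least degree is $2n-o(n)$.
\end{abstract}

\maketitle

\section{Introduction}
An irreducible $(n-1)$-dimensional family of lines in $\p^n$ is called a
congruence, and it has order one if a general point lies on just one of its lines.
The general line then carries $n-1$ foci. We deal with the case in which the foci
are distinct and move on a single irreducible variety $F$ of codimension two.
Call a line a \emph{proper $(n-1)$-secant} of $F$ if it is not contained in $F$
and meets it in at least $n-1$ distinct points. Our condition says that exactly one
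proper $(n-1)$-secant passes through a general point of $\p^n$ (see
Proposition~\ref{prop:gen}). We call such an $F$ a \emph{fundamental variety}.

For $n=4$ the subject goes back to Ascione, Severi and Marletta
(\cite{A}, \cite{S}, \cite{M}). De Poi \cite[Theorem~1.1]{DP05} listed the
fundamental surfaces under the hypothesis that the family of all trisecant lines,
in the scheme-theoretic sense, is irreducible. They are the projected Veronese
surface, two kinds of quintics, and the Bordiga sextics. In arbitrary dimension he
proved that
\begin{equation}\label{eq:dp}
n-1<\deg F<(n-1)^2
\end{equation}
(see \cite{DP03} and \cite[\S2.4]{DP05}), and he regarded the upper bound as not
sharp, since his list stops at degree six. Under the same irreducibility
hypothesis he classified the smooth fundamental varieties \cite{DP03}; in $\p^5$
they have degree $7$, $9$ or $10$. De Poi and Mezzetti \cite{DM} found singular
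sextic threefolds, and showed that locally Cohen--Macaulay examples in $\p^5$ have
degree at least six. Non-reduced fundamental surfaces are treated in \cite{DP08},
and smooth fundamental schemes of any codimension in \cite{P}. For arbitrary $n$,
the linear and the determinantal congruences of \cite{DP03} give the degrees
$\binom{n-1}{2}+1$ and $\binom n2$. We have not found in the literature a
fundamental variety of degree greater than $\binom n2$.

Here we drop the irreducibility hypothesis, allow any $n\ge4$ and any
singularities, and classify by degree. Section~\ref{sec:2} collects the general
facts. In Section~\ref{sec:3} we construct a quadric bundle and two series of
scrolls, which realise all the degrees in the theorem below. The lower bounds are
proved in Section~\ref{sec:4}, by combining a local count of intersection points
with the monodromy of the foci. Section~\ref{sec:5} is about the determinantal
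case.

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $\D_n$ be the set of the degrees of the fundamental
varieties in $\p^n$.
\begin{enumerate}
\item\label{m:1} $\D_n$ contains every integer $m$ with $2n-4\le m\le n(n-2)$,
and no larger integer.
\item\label{m:2} If $n\le8$, or if $n-1$ is prime, then
$\D_n=\{2n-4,2n-3,\dotsc,n(n-2)\}$.
\item\label{m:3} For every $n$, all the elements of $\D_n$ are greater than
$2n-3-\sqrt{2n\log n}$.
\end{enumerate}
\end{theorem}

Thus the degrees are exactly $4,\dotsc,8$ in $\p^4$ and exactly $6,\dotsc,15$ in
$\p^5$. In particular the list of \cite{DP05} does not survive without its
hypothesis. We expect \eqref{m:2} to hold for all $n$, but for the remaining
values of $n$ we can only prove the asymptotically sharp bound \eqref{m:3}.

The bound six, and the role of the Bordiga surface, extend to all dimensions
when $F$ lies on enough hypersurfaces of degree $n-1$.

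\begin{theorem}\label{thm:det}
Let $F\subset\p^n$ be a fundamental variety. Assume that the forms of degree
$n-1$ vanishing on $F$ define a rational map whose image has dimension $n-1$. Then
$\deg F\le\binom n2$. Equality holds if and only if the ideal of $F$ is generated
by the maximal minors of an $n\times(n-1)$ matrix of linear forms.
\end{theorem}

Finally, Example~\ref{ex:sextic} gives a surface whose scheme-theoretic trisecants
form a family which has order one and is reducible. With this meaning of trisecant,
it disproves the irreducibility conjecture of \cite[\S2.3]{DP05}.

\section{Notations, definitions and general results}\label{sec:2}
The ground field is $\C$, and varieties are integral. Throughout,
$$N:=n-1\ge3,\qquad m:=\deg F.$$
If $B\subset\Gr(1,n)$ is a first order congruence, $\varphi:\p^n\dashrightarrow B$
sends a general point to the line of $B$ through it. The proper $N$-secants through
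the general points of $\p^n$ of a fundamental variety clearly generate such a
congruence. The next proposition contains the converse. It is essentially known
from the theory of foci, and \eqref{g:4} is the upper bound in \eqref{eq:dp}; we
prove it in the form we need.

\begin{proposition}\label{prop:gen}
Let $F\subset\p^n$ be a variety of codimension two. Let $B$ be a first order
congruence whose general line $\ell$ is a proper $N$-secant of $F$.
\begin{enumerate}
\item\label{g:1} $\ell\cap F$ consists of exactly $N$ points $P_1,\dotsc,P_N$, the
\emph{foci}. The pairs $(\ell,P_i)$ describe an irreducible variety $E$ which
dominates $F$. On $\ell\setminus F$ the map $\varphi$ is regular, with value $\ell$.
\item\label{g:2} The spaces $H_i:=\gen{\ell,T_{P_i}F}$ are hyperplanes, and
$H_1\cap\dotsb\cap H_N=\ell$.
\item\label{g:3} If $\varphi$ is regular at $x$, no line other than $\varphi(x)$ is
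a proper $N$-secant through $x$. So $F$ is a fundamental variety.
\item\label{g:4} $m\le N^2-1=n(n-2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the universal line over a desingularization of $B$. The morphism
$f:\Lambda\to\p^n$ is birational, so it is an open embedding outside its
ramification divisor $R$. On $\ell$, the divisor $R$ is cut by the determinant of
the map of normal bundles
\begin{equation}\label{eq:char}
\OO_\ell^{\oplus N}\longrightarrow\OO_\ell(1)^{\oplus N},
\end{equation}
which has degree $N$. The pairs $(\ell,P)$ with $P\in\ell\cap F$ sweep out divisors
contracted by $f$. Hence there are exactly $N$ of them on $\ell$, and they form the
reduced scheme $R\cap\ell$.

Let $E$ be one of these divisors; its coefficient in $R$ is one. If $f(E)$ has
codimension $c$, then $\mathrm{d}f$ has corank at least $c-1$ along $E$. So $c=2$
and $f(E)=F$. At the general point of $E$, the map $f$ lifts to the blow-up of $F$.
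The blow-up already produces a zero of the Jacobian along $E$, so the lift is
\'etale there. Thus $E$ is the birational transform of the exceptional divisor, and
it is unique. This proves \eqref{g:1}.

As $\ell$ is transversal to $E$, the space $H_i$ is a hyperplane, and it corresponds
to the image of \eqref{eq:char} at $P_i$. A pencil of square matrices whose
determinant has simple zeros is diagonalizable, and \eqref{g:2} follows.

Write $\varphi$ by means of forms of degree $d$ with no common factor, and let $k$
be the multiplicity of their general combination along $F$. On $\Lambda$, the fixed
part of this system is $kE$ plus divisors not meeting $\ell$, and the moving part
comes from $B$. Therefore $d=kN$. The forms have multiplicity at least $k$ at every
point of $F$, so their restrictions to a proper $N$-secant are proportional. If this
line passes through $x$, then $\varphi$ takes the value $\varphi(x)$ at its general
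point. Every point lies on its own image line, so the secant is $\varphi(x)$. This
is \eqref{g:3}.

A general plane meets the base locus of $\varphi$ in finitely many points and is
mapped onto a surface. By B\'ezout's theorem $k^2N^2>k^2m$, which is \eqref{g:4}.
\end{proof}

\begin{remark}
For $n=4$ the base locus of $\varphi$ has dimension two, so it contains at most a
two-dimensional family of lines. By \eqref{g:3}, $B$ is the only three-dimensional
component of the closure of the family of the proper trisecants.
\end{remark}

\section{Congruences in $\p^n$ with prescribed degree}\label{sec:3}
In each case we give $F$ and an irreducible $N$-dimensional family of proper
$N$-secants with one member through a general point. By
Proposition~\ref{prop:gen}, $F$ is then a fundamental variety.

\subsection{Case $m=2n-4$}
The lines $\ell_a$ below come from the work of Agafonov and Ferapontov on
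conservation laws \cite{AF}. For $n=5$ they were used in \cite{DM} to obtain sextic
threefolds, and the following construction extends that idea.

\begin{proposition}\label{prop:quad}
There is a fundamental variety of degree $2N-2$.
\end{proposition}

\begin{proof}
Take coordinates $(s,t,z_1,\dotsc,z_N)$. For $a=(a_0,\dotsc,a_N)\in\C^{N+1}$ let
$\ell_a$ be the line
$$z_i=ta_{i-1}-sa_i,\qquad i=1,\dotsc,N.$$
The right hand sides define a surjection
$\OO_{\p^1}^{\oplus(N+1)}\to\OO_{\p^1}(1)^{\oplus N}$, whose kernel is spanned by
$\gamma=(s^N,s^{N-1}t,\dotsc,t^N)$. Choose a nondegenerate symmetric form $\beta$ on
$\C^{N+1}$ with $\beta(\gamma,\gamma)=0$. For instance, write $N+1$ as a sum of
integers in $\{3,4,5\}$ and use, on consecutive blocks of variables, the forms
$$a_0a_2-a_1^2,\qquad a_0a_3-a_1a_2,\qquad a_0a_4-4a_1a_3+3a_2^2.$$

Consider the lines $\ell_a$ with $\beta(a,a)=1$. A point with $(s,t)\ne0$
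determines a class $a+\C\gamma$, and
$$\beta(a+\lambda\gamma,a+\lambda\gamma)=\beta(a,a)+2\lambda\beta(a,\gamma).$$
So exactly one line of the family passes through the point if
$\beta(a,\gamma)\ne0$. Let $F$ be the closure of the set of the points where
$\beta(a,\gamma)=0$ and $\beta(a,a)=1$. For a general line $\ell_a$ of the family,
$\beta(a,\gamma)$ is, up to a scalar, a general binary form of degree $N$. Its roots
give $N$ distinct points of $\ell_a\cap F$.

The blow-up of $\p^n$ along $s=t=0$ is the bundle of the one-dimensional subspaces of
$\OO_{\p^1}(-1)\oplus\OO_{\p^1}^{\oplus N}$. The condition $\beta(a,\gamma)=0$
defines the subbundle
$$\mathcal V=(\OO_{\p^1}\oplus\gamma^\perp/\gamma)\otimes\OO_{\p^1}(-1).$$
It has rank $N$, and degree $-N$ because $\gamma^\perp/\gamma$ is self-dual. On
$\p(\mathcal V)$ the hyperplane class $\xi$ therefore has $\xi^N=N$. The equation
$\beta(a,a)=1$ homogenizes to a nondegenerate quadratic form on $\mathcal V$ with
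values in $\OO_{\p^1}(-2)$. Its zero locus has class $2\xi-2\phi$, where $\phi$ is a
fibre. It is a bundle of smooth quadrics of dimension $N-2\ge1$, so it is
irreducible, and it maps birationally onto $F$. Hence
$m=(2\xi-2\phi)\xi^{N-1}=2N-2$.
\end{proof}

\subsection{Case $2n-3\le m\le\binom n2$}
In the rest of this section the coordinates are $x=(x_0,x_1,x_2)$ and
$z=(z_1,\dotsc,z_{N-1})$. Let $C\subset\p^2$ be an integral curve of degree $d$,
and $\A$ a line bundle on its normalization $\tilde C$. Take
$a_1,\dotsc,a_{N-1}\in H^0(\A)$, not all zero, and $b\in H^0(\A(1))$. To these
data we associate the scroll $F\subset\p^n$ swept out by the spaces
\begin{equation}\label{eq:scroll}
b(x)+a_1(x)z_1+\dotsb+a_{N-1}(x)z_{N-1}=0,\qquad x\in C\text{ general}.
\end{equation}

\begin{lemma}\label{lem:deg}
$F$ is a variety of codimension two and degree $d+\deg\A-\delta$, where $\delta$
is the degree of the divisor of the common zeros of $b,a_1,\dotsc,a_{N-1}$.
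\end{lemma}

\begin{proof}
The kernel of $(b,a_1,\dotsc,a_{N-1}):\OO(-1)\oplus\OO^{\oplus(N-1)}\to\A$ is a
subbundle of $\OO_{\tilde C}^{\oplus(n+1)}$ of rank $N-1$ and degree
$-d-\deg\A+\delta$. Its projectivization maps birationally onto $F$.
\end{proof}

\begin{proposition}\label{prop:low}
For $0\le g\le\binom{N-1}2$ there is a fundamental variety of degree $2N-1+g$.
\end{proposition}

\begin{proof}
Let $C$ be an integral nodal curve of degree $N$ and geometric genus $g$, with
normalization $\nu:\tilde C\to C$. Choose $\A$ such that $\A(-1)$ has degree $g-1$
and no sections. A sheaf on $\p^2$ of pure dimension one whose twist by $\OO(-1)$
has no cohomology is the cokernel of a square matrix of linear forms (see
\cite[\S1]{Be}). So we have an exact sequence
$$0\to\OO_{\p^2}(-1)^{\oplus N}\xrightarrow{\ T\ }\OO_{\p^2}^{\oplus N}
\xrightarrow{(a_1,\dotsc,a_N)}\nu_*\A\to0,$$
and $\det T$ is an equation of $C$. Since $\det T$ is irreducible, the entries of
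the last row of $T$ span at least two linear forms. Choose the coordinate $x_0$
general. Then $x_0$ and that row span all the linear forms, and $x_0$ does not
vanish at a common zero of $a_1,\dotsc,a_{N-1}$. Put $b=x_0a_N$. Then $\delta=0$,
and the scroll \eqref{eq:scroll} has degree $2N-1+g$.

For general $y\in\C^N$, the equations
$$T(x)\,y={}^t(z_1,\dotsc,z_{N-1},x_0)$$
define a line $\ell_y$. It is the graph of a linear map over the line
$\lambda\subset\p^2$ given by the last equation, and $\lambda$ is a general line.
As $(a_1,\dotsc,a_N)T=0$ on $C$, the $N$ points of $\ell_y$ over $\lambda\cap C$
belong to $F$. A point with $\det T(x)\ne0$ determines a unique $y$.
\end{proof}

\subsection{Case $2n-1\le m\le n(n-2)$}
Let $q,c\in\C[x_0,x_1]$ be coprime forms of degrees $N$ and $N+1$. Assume that $q$
has simple roots and is not divisible by $x_0$. The curve $C$ of equation
$x_2q+c=0$ is integral of degree $N+1$, with an ordinary $N$-fold point at
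$O=(0:0:1)$. Write
$$x_2q+c=x_1g_0-x_0g_1,$$
where $g_0,g_1$ are forms of degree $N$ in the ideal $(x_0,x_1)^{N-1}$. Then
$$h:=g_0/x_0=g_1/x_1$$
is a regular section of $\OO_{\tilde C}(N-1)$. It vanishes to order at least $N-2$
at each of the $N$ points over $O$.

\begin{proposition}\label{prop:high}
If $0\le j\le N-3$ and $0\le k\le\binom{N-1}2-\binom{j+1}2$, there is a fundamental
variety of degree $N^2-1-jN-k$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\p^2$ be the union of the point $O$ with multiplicity $j$ and of
$k$ general points of $C$. Since $C$ is integral of degree greater than $N-3$, the
scheme $\Sigma$ imposes independent conditions on the forms of degree $N-3$. So
$\I_\Sigma(N-2)$ is globally generated, and its sections cut the complete series on
a general line.

Let $a_1,\dotsc,a_{N-1}$ be general sections of $\I_\Sigma(N-2)$. On a general line
$\lambda$ they form a basis of $H^0(\OO_\lambda(N-2))$. On $\tilde C$ their common
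zeros are exactly the inverse image of $\Sigma$, a divisor of degree $jN+k$. Choose
a form $a_0$ of degree $N-1$, of multiplicity at least $j$ at $O$, such that
$b:=a_0+h$ vanishes at the $k$ points. Then $b$ vanishes on that whole divisor.
By Lemma~\ref{lem:deg} with $\A=\OO_{\tilde C}(N-2)$, the scroll \eqref{eq:scroll}
has degree
$$(N+1)+(N+1)(N-2)-jN-k=N^2-1-jN-k.$$

We now construct the lines. Put $Q=a_0+\sum a_iz_i$, so that \eqref{eq:scroll}
reads $Q+h=0$. Consider the pencil of hypersurfaces
$$G_\tau=(x_1-\tau x_0)Q+g_1-\tau g_0.$$
For general $\tau$, the line $x_1=\tau x_0$ meets $C\setminus\{O\}$ in one point
$p_\tau$, and $g_1-\tau g_0$ vanishes there. Let $\lambda$ be a general line through
$p_\tau$; as $\tau$ varies, this is a general line of $\p^2$. On $\lambda$, the
quotient
$$\theta:=\frac{g_1-\tau g_0}{x_1-\tau x_0}$$
is a form of degree $N-1$. It agrees with $h$ at the other $N$ points of
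$\lambda\cap C$. Hence a graph $z=z(x)$ of a linear map over $\lambda$ on which
\begin{equation}\label{eq:lines}
Q+\theta=0
\end{equation}
meets $F$ in $N$ distinct points. Since the $a_i$ are a basis on $\lambda$, the
solutions of \eqref{eq:lines} form an affine space of dimension $2(N-1)-N=N-2$.
We obtain an irreducible family of lines of dimension $N$, each contained in some
$G_\tau=0$.

Let $o=(x^0,z^0)$ be a general point of $\p^n$. The equation $G_\tau(o)=0$
determines $\tau$, which depends non-trivially on $Q(o)$. So
$\lambda=\gen{x^0,p_\tau}$ is determined too, and it is a general line. Take
coordinates $u,v$ on $\lambda$ with $x^0=(1,0)$. The graphs through $o$ are
$z=uz^0+vw$ with $w\in\C^{N-1}$, and \eqref{eq:lines} becomes
$$v\sum a_iw_i=-\Bigl(\theta+a_0+u\sum a_iz_i^0\Bigr).$$
The right hand side vanishes at $x^0$ because $G_\tau(o)=0$, so it is divisible by
$v$. Hence there is exactly one solution $w$.
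\end{proof}

For $j=k=0$ the variety $F$ is residual to the linear space $x_0=x_1=0$ in the
complete intersection $x_0Q+g_0=x_1Q+g_1=0$.

\begin{example}
In $\p^4$, put $Q=x_1z_1+x_2z_2$. The cubics
$$x_0Q+x_1^2x_2,\qquad x_1Q-x_0^2(x_0+x_2)$$
meet in a plane and in an integral surface of degree eight. This surface has
exactly one proper trisecant through a general point. Here $q=x_0^3+x_1^3$ and
$c=x_0^4$.
\end{example}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}\eqref{m:1}}]
In Proposition~\ref{prop:high}, $k$ can take all the values $0,\dotsc,N-1$ when
$j\le N-4$, and all the values $0,\dotsc,N-2$ when $j=N-3$. This gives every degree
from $2N+1$ to $N^2-1$. Proposition~\ref{prop:low} gives $2N-1$ and $2N$, and
Proposition~\ref{prop:quad} gives $2N-2$. Larger degrees are excluded by
Proposition~\ref{prop:gen}.
\end{proof}

\section{Lower bounds for the degree}\label{sec:4}
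Let $F$ be any fundamental variety, and put $\Omega=\{1,\dotsc,N\}$.

\subsection{Closed sets of foci}
Let $U\subset\p^n\setminus F$ be a dense open set on which $\varphi$ is regular and
the line $\ell=\varphi(x)$ is general in the sense of Proposition~\ref{prop:gen},
with foci at smooth points of $F$. We shall shrink $U$ when needed. The orderings
of the foci of $\varphi(x)$ form an \'etale cover of $U$. Fix a connected component
$\hat U$ of it. Its Galois group $W$ is a group of permutations of $\Omega$, and it
is transitive because $E$ is irreducible. A point $u\in\hat U$ over $x$ determines
$P_i(u)$ and $H_i(u)$, with $P_i(\sigma u)=P_{\sigma^{-1}i}(u)$ for $\sigma\in W$.
For $A\subset\Omega$ put
$$M_A=M_A(u):=\bigcap_{i\notin A}H_i(u),$$
a linear space of dimension $\abs A+1$ containing $\ell$.

Choose coordinates $(s,t,z_1,\dotsc,z_N)$ with $H_i=\{z_i=0\}$ and $s(P_i)\ne0$
for all $i$. In the chart $s=1$, the $z_l$ with $l\ne i$ are local coordinates on
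$F$ at $P_i$. There $z_i=\psi_i(z)$, where $\psi_i$ is holomorphic, does not involve
$z_i$, and vanishes to order at least two at the origin. Let $\C^A\subset\C^N$ be
the subspace $\{z_l=0,\ l\notin A\}$, and put
$$X(A):=\{i\notin A\mid\psi_i\text{ vanishes identically on }\C^A\}.$$
If $i\in X(A)$, then near $P_i$ the set $F\cap M_A$ is a smooth hypersurface of
$M_A$, transversal to $\ell$. At the other foci it has codimension two in $M_A$.
We denote by $Y_A$ the union of the components of $F\cap M_A$ which are
hypersurfaces of $M_A$. So $P_i\in Y_A$ if and only if $i\in X(A)$. After shrinking
$U$, the sets $X(A)$ do not depend on $u$.

We call $A$ \emph{closed} if $X(A)=\Omega\setminus A$. Intersections of closed sets
are closed, so every $G\subset\Omega$ has a closure $\overline G$. The group $W$
permutes the closed sets.

\begin{lemma}\label{lem:count}
Suppose that $\overline G=\Omega$. Let $\epsilon$ be the number of the indices
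$i\notin G\cup X(G)$ such that $\psi_i|_{\C^G}$ vanishes to order at least three.
Then $m\ge 2N-\abs G+\epsilon$.
\end{lemma}

\begin{proof}
For $0\ne\zeta\in\C^N$, consider the plane $\Pi_\zeta=\{z\in\C\zeta\}$ through
$\ell$. Near $P_i$, the scheme $F\cap\Pi_\zeta$ is the zero scheme of
$$h_i(\tau)=\tau\zeta_i-\psi_i(\tau\zeta)$$
in a disc around $\tau=0$. The multiplicities of the isolated points of
$F\cap\Pi_\zeta$ add up to at most $m$ (see \cite[\S12.3]{Fu}). If $h_i$ is not
identically zero, the number of its zeros in a small disc, counted with
multiplicity, is preserved by sufficiently small changes of $\zeta$.

Start with $\zeta$ general in $\C^G$, and with $S=\Omega\setminus X(G)$. At the
origin, $h_i$ has a simple zero if $i\in G$. If $i\in S\setminus G$ it has an
isolated zero of order at least two, and of order at least three for $\epsilon$ of
these indices.

Suppose that $S\ne\Omega$. Then $S$ is not closed, so some $\psi_i$ with
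$i\notin S$ is not identically zero on $\C^S$. Move $\zeta$ slightly inside $\C^S$,
keeping the zeros already counted, so that $\psi_i(\tau\zeta)\not\equiv0$. As
$\zeta_i=0$, the function $h_i$ now has an isolated zero of order at least two. Add
$i$ to $S$ and repeat. When $S=\Omega$ we have counted
$\abs G+2(N-\abs G)+\epsilon$ points.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $A$ be closed. If $u'\in\hat U$ is near $u$ and lies over a point
$x'\in M_A(u)$, then $\varphi(x')\subset M_A(u)$ and $M_A(u')=M_A(u)$.
\end{lemma}

\begin{proof}
Every line of $M_A$ near $\ell$ meets $Y_A$ near each $P_i$ with $i\notin A$. For
$a\in A$, the germ of $F\cap M_A$ at $P_a$ is smooth of codimension two in $M_A$.
In the $\abs A$-dimensional space of the lines of $M_A$ through $x$, those meeting
this germ form a smooth hypersurface, with tangent hyperplane $z_a=0$. These
$\abs A$ hypersurfaces are transversal, so they still have a common point when $x$
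is replaced by $x'$. This gives a proper $N$-secant through $x'$ contained in $M_A$,
which must be $\varphi(x')$. For $i\notin A$, the hyperplane $H_i(u')$ contains
$\varphi(x')$ and the tangent space to $Y_A$ at $P_i(u')$. So it contains $M_A(u)$.
\end{proof}

\subsection{Monodromy}
Let $\hat M_A$ be the connected component through $u$ of the inverse image of
$M_A(u)$ in $\hat U$. It is smooth and irreducible. Its stabilizer $W_A\subset W$ is
the monodromy group of the cover over $M_A\cap U$. For fixed $\sigma$, the condition
$\sigma u\in\hat M_A$ is constructible in $u$ (see \cite[9.7.12]{EGA}). So, after
shrinking $U$, the group $W_A$ does not depend on $u$. It follows that
$W_{\sigma A}=\sigma W_A\sigma^{-1}$. Also $W_A\subset W_{A'}$ if $A\subset A'$.

\begin{lemma}\label{lem:mon}
Let $A$ be a nonempty closed set.
\begin{enumerate}
\item\label{mon:1} If $A\subset G$, then $W_A$ preserves $X(G)$. In particular
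$W_A$ preserves $A$.
\item\label{mon:2} The conjugates of $W_A$ generate $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{mon:1} Let $i\in X(G)$ and $Y=Y_G(u)$. For $u'\in\hat M_A$ near $u$, the
corresponding line lies in $M_A\subset M_G$ by Lemma~\ref{lem:inv}. So it meets $Y$
near $P_i$, that is, $P_i(u')\in Y$. By irreducibility this holds on all of
$\hat M_A$. Taking $u'=\sigma u$ with $\sigma\in W_A$, we get $\sigma^{-1}i\in X(G)$.

\eqref{mon:2} We may assume that $A\ne\Omega$. Let $K$ be the subgroup generated by
the conjugates of $W_A$, and suppose that $K\ne W$. Since $\p^n$ is simply
connected, the purity of the branch locus shows that the cover $\hat U/K$ is
branched along an irreducible hypersurface $\Delta\subset\p^n$. This cover is
induced by an \'etale cover of an open subset of $B$. Hence, by
Proposition~\ref{prop:gen}\eqref{g:1}, $\Delta$ meets the general line $\ell$ only
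at foci. These are general points of $F$, so $F\subset\Delta$.

By Lemma~\ref{lem:inv}, the spaces $M_A(u)$ form a family of dimension
$r=N-\abs A$. Let $Z$ be the smooth locus of its closure in the Grassmannian. The
universal family $\mathcal M\to Z$ has dimension $n$, and $e:\mathcal M\to\p^n$ is
dominant. On a general member $M=M_A(u)$, the ramification divisor of $e$ is cut by
the determinant of a map $\OO_M^{\oplus r}\to\OO_M(1)^{\oplus r}$, so it has degree
$r$. It contains $Y_A$, because the $Y_A$ sweep out a divisor of $\mathcal M$ which
is mapped into $F$. But $Y_A$ meets $\ell$ in $r$ points, so $Y_A$ is the whole
ramification divisor on $M$.

Therefore $e$ is \'etale at $(M,P_a)$ for $a\in A$. This point lies on a component
$\Delta'$ of $e^{-1}(\Delta)$. The map $e$ is generically \'etale along $\Delta'$,
so $\Delta'$ dominates $\Delta$. It also dominates $Z$, since $M$ is general. By
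generic smoothness, a general $M$ is then transversal to $\Delta$ at a general point
of $\Delta$. A small loop in $M\cap U$ around this point has non-trivial monodromy
in $W/K$. This contradicts $W_A\subset K$.
\end{proof}

For $a\in\Omega$, let $W_a$ be the group attached to the closed set $\cl a$. We
have shown that:
\begin{itemize}
\item $W_{\sigma a}=\sigma W_a\sigma^{-1}$ for all $\sigma\in W$;
\item the groups $W_a$ generate $W$;
\item $W_a$ preserves every closed set containing $a$.
\end{itemize}
Let $\gen G$ be the group generated by the $W_a$ with $a\in G$. Let $\rho$ be the
least cardinality of a set $G$ such that $\gen G$ is transitive. Such a set has
$\overline G=\Omega$, so Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:rho}
m\ge2N-\rho.
\end{equation}

\begin{lemma}\label{lem:grp}
\begin{enumerate}
\item\label{grp:1} A closed set other than $\emptyset$ and $\Omega$ has at most
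$N-\rho$ elements.
\item\label{grp:2} Each $W_a$ moves at least $\rho$ points.
\item\label{grp:3} $\rho(\rho-1)\le2N\log(N/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty proper subset $O\subset\Omega$, let $J$ be the set of the $b$ such
that $W_b$ does not preserve $O$. It is not empty, as $W$ is transitive. If
$c\notin J$, then $W_c$ preserves $O$, so it permutes $J$ and normalizes $\gen J$.
Hence $\gen J$ is normal in $W$. It contains one of the $W_b$, and therefore all of
them. So $\gen J=W$, and
\begin{equation}\label{eq:J}
\abs J\ge\rho.
\end{equation}
If $O$ is closed then $J\cap O=\emptyset$, which gives \eqref{grp:1}. Taking for $O$
a point, we see that each point is moved by at least $\rho$ of the $N$ conjugate
groups $W_b$. This gives \eqref{grp:2} by double counting.

Suppose that $\gen G$ has $c\ge2$ orbits. By \eqref{eq:J}, some $W_b$ fails to
preserve at least $c\rho/N$ of them. Each of these merges with another orbit when
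$b$ is added to $G$, so at most $c(1-\rho/2N)$ orbits remain. Start from
$G=\emptyset$ and perform $\rho-1$ such steps. The group is still intransitive, so
$2\le N\exp(-\rho(\rho-1)/2N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}\eqref{m:3}}]
By Lemma~\ref{lem:grp}\eqref{grp:3} we have $\rho<1+\sqrt{2n\log n}$. Now apply
\eqref{eq:rho}.
\end{proof}

\subsection{The exact bound}
The term $\epsilon$ of Lemma~\ref{lem:count} is detected as follows.

\begin{lemma}\label{lem:eps}
Assume that all the one-point sets are closed, and let $\overline G=\Omega$.
Suppose that $i$ lies in the $\gen G$-orbit of a point of $G$, and that
$i\notin\cl{a,b}$ for all $a,b\in G$. Then $i$ is counted by $\epsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mon}\eqref{mon:1}, $\gen G$ preserves $X(G)$, which is disjoint
from $G$. So $i\notin X(G)$. Moreover $\psi_i$ vanishes on $\C^{\{a,b\}}$ for all
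$a,b\in G$, so $\psi_i|_{\C^G}$ has no quadratic term.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}\eqref{m:2}}]
We must show that $m\ge2N-2$ if $N\le6$ or if $N$ is prime. Suppose that $m<2N-2$.
By Lemma~\ref{lem:count}, no pair of points has closure $\Omega$; in particular
$\rho\ge3$.

Since $W_a$ moves at least three points, it moves a point $b\neq a$ whose orbit is
not $\{a,b\}$. Then $\cl{a,b}$ has at least three elements, and
Lemma~\ref{lem:grp}\eqref{grp:1} gives $N\ge\rho+3\ge6$.

The translates of a smallest nonempty closed set are equal or disjoint. So the sets
$\cl a$ partition $\Omega$ into at least two blocks of equal size. If $N$ is prime,
the blocks are points. The same holds if $N=6$: proper closed sets then have at most
three elements, and $\cl{a,b}$ contains two blocks for suitable $a,b$. Thus all the
one-point sets are closed, and $W_a$ fixes $a$.

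\emph{Case $N=6$.} Here $\rho=3$. Let $G=\{a,b,c\}$ be any triple with $\gen G$
transitive. Since $m\le9$, we have $\epsilon=0$. By Lemma~\ref{lem:eps}, the
closures of the three pairs of $G$ cover $\Omega$. So they are
$$\{a,b,c'\},\qquad\{a,c,b'\},\qquad\{b,c,a'\},$$
where $a',b',c'$ are the three remaining points. One of $W_b$ and $W_c$ moves $a$,
say $W_b$; it must send $a$ to $c'$. Then $\gen{\{c',b,c\}}=\gen G$, and the same
argument applied to this triple gives $\cl{c',c}=\{c',c,b'\}$. The group $W_c$
preserves $\{c\}$, $\{a,c,b'\}$ and $\{c',c,b'\}$, so it fixes $c,b',a,c'$. This
contradicts Lemma~\ref{lem:grp}\eqref{grp:2}.

\emph{Case $N$ prime.} By Burnside's theorem, a transitive group of prime degree
$N$ is doubly transitive or is a group of affine maps of $\mathbb F_N$ (see
\cite[\S3.5]{Di}). In the affine case, each $W_a$ contains a non-trivial homothety
with centre $a$. The commutator of two of these with different centres is a
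non-trivial translation, so $\rho\le2$, a contradiction.

So $W$ is doubly transitive. The closures of the pairs then all have the same size,
and each is the closure of any two of its points. The group $W_a$ is non-trivial and
normal in the stabilizer of $a$, so $a$ is its only fixed point. Choose
$G=\{a_1,\dotsc,a_r\}$ such that, with $A_i=\cl{a_1,\dotsc,a_i}$, we have
$a_i\notin A_{i-1}$ and $A_r=\Omega$. Pick $p\ne a_1$ in the orbit $W_{a_2}a_1$; then
$p\in A_2\setminus G$. For $3\le i\le r$, pick $p_i\ne p$ in the orbit $W_{a_i}p$.
The points $p,p_i,a_i$ are distinct and lie in $\cl{p,a_i}$. Hence
$p_i\in A_i\setminus A_{i-1}$, and $p_i\notin G$.

Suppose that $p_i\in\cl{a_h,a_l}$ with $h<l$. Then $l\ge i$. If $l>i$, we get
$a_l\in\cl{a_h,p_i}\subset A_{l-1}$. If $l=i$, then $\cl{a_h,a_i}=\cl{p_i,a_i}$
contains $p$, and we get $a_i\in\cl{a_h,p}\subset A_{i-1}$. Both conclusions are
false. By Lemma~\ref{lem:eps}, the distinct points $p_3,\dotsc,p_r$ are counted by
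$\epsilon$. So $m\ge2N-r+(r-2)=2N-2$, a contradiction.
\end{proof}

\begin{remark}
The last argument shows that $m\ge2n-4$, for any $n$, whenever the monodromy group
of the foci is doubly transitive. Indeed the blocks $\cl a$ are then points, unless
$\cl a=\Omega$.
\end{remark}

\section{Final remarks: the determinantal case}\label{sec:5}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:det}}]
Let $I$ be the ideal of $F$, and use the coordinates of Section~\ref{sec:4}. Let
$l_i(s,t)$ be a linear form vanishing at $P_i$, and put $\Phi=l_1\dotsm l_N$. The
restriction to $\ell$ of a form of $I_N$ is a multiple of $\Phi$. By hypothesis we
can choose $f_0,\dotsc,f_N\in I_N$ such that $f_0|_\ell=\Phi$, while $f_1,\dotsc,f_N$
vanish on $\ell$ and have independent differentials at its general point.

If $f\in I_N$ vanishes on $\ell$, write $f\equiv\sum z_i\phi_i(s,t)$ modulo $(z)^2$.
Its differential at $P_j$ vanishes on $H_j$, so $\phi_i(P_j)=0$ for $j\ne i$. Hence
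$\phi_i$ is a constant multiple of $\Phi/l_i$. After a linear change we may
therefore assume that $f_i\equiv z_i\Phi/l_i$ modulo $(z)^2$ for $i\ge1$.

Restrict to the line $z_1=\dotsb=z_N=\eta s$, and let $\eta$ tend to zero. Then
$f_0$ tends to $\Phi$, and $f_i/\eta$ tends to $s\Phi/l_i$. These limits form a basis
of the binary forms of degree $N$. So $I_N$ surjects onto the forms of degree $N$
on a general line.

Let $\bar I$ be the image of $I$ in the coordinate ring $\bar S$ of such a line.
The equations of the line are a system of parameters for the coordinate ring of
$F$. Hence
$$m\le\dim_\C\bar S/\bar I\le1+2+\dotsb+N=\binom n2,$$
and the first inequality is an equality if and only if that ring is Cohen--Macaulay
(see \cite[\S4.7]{BH}). If $m=\binom n2$, it follows that $I$ has the same graded
Betti numbers as $\bar I$, which is the $N$-th power of the maximal ideal. By the
Hilbert--Burch theorem, $I$ is generated by the maximal minors of an $n\times(n-1)$
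matrix of linear forms. Conversely, such minors define a scheme of degree
$\binom n2$ when they vanish in codimension two.
\end{proof}

The scrolls of Proposition~\ref{prop:low} satisfy the hypothesis of
Theorem~\ref{thm:det}. Indeed, $\det T$ and the entries of
$\operatorname{adj}(T)\,{}^t(z,x_0)$ are forms of degree $N$ which vanish on $F$, and
their ratios are the parameters $y$. So all the degrees from $2n-3$ to $\binom n2$
occur under that hypothesis.

\begin{example}\label{ex:sextic}
Take $n=4$ and $g=1$ in Proposition~\ref{prop:low}, choosing the basis so that
$a_1$ and $a_2$ have no common zero. Then $F$ is a sextic elliptic scroll, and it is
determinantal by Theorem~\ref{thm:det}. On a line which meets $F$ in a scheme of
length at least three, the four cubics above are proportional. If the line passes
through a general point, it is therefore the line $\ell_y$ through that point. So
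the family of all the scheme-theoretic trisecants has order one.

The line $L=\{x=0\}$ lies on $F$, and three rulings pass through its general point.
They lie over a divisor of $\abs\A$, which is not collinear because
$\A\not\cong\OO_C(1)$. So $F$ has embedding dimension four at that point, and every
line through it meets $F$ there with length at least two. Hence the lines joining
$L$ to the other points of $F$ are trisecants. They form a family of dimension three
which fills only the cubic cone over $C$, and so it is not contained in $B$. The
family of the trisecants of $F$ is thus reducible.
\end{example}

\end{document}
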